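\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newcommand{\flo}[1]{{\left\lfloor{#1}\right\rfloor}}

\begin{document}

\title{A short proof of Ma's theorem on\\ cycles with consecutive odd lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma proved that, for some absolute constant $c$, a non-bipartite 2-connected graph of
girth $g$ and average degree at least $ck$ has cycles of $k^{\flo{(g-1)/2}}$ consecutive
odd lengths. We give a short proof, with $c=136$, that quotes only Menger's theorem.
It uses neither the lemma on paths in a chorded cycle nor P\'osa's rotations,
and it needs no case analysis on the position of an odd cycle.
\end{abstract}

\section{Introduction}
A graph of large average degree has many cycle lengths, and these lengths have arithmetic
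structure. Bollob\'as \cite{B77} showed that they meet every residue class modulo a given
odd number $k$. Thomassen \cite{Th83} obtained this conclusion for all $k$ in non-bipartite
2-connected graphs of large minimum degree, and asked whether a degree polynomial in $k$
is enough. Verstra\"ete \cite{V00} found $k$ consecutive even cycle lengths in graphs of
average degree at least $8k$. For graphs of girth $g$ and average degree $192(k+1)$,
Sudakov and Verstra\"ete \cite{SV08} raised the number of such lengths to
$k^{\flo{(g-1)/2}}$. Ma \cite{Ma} then answered Thomassen's question by proving the odd
counterpart of this result. The purpose of this note is to give a simpler proof of Ma's
theorem, which appears in \cite{Ma} with the constant $456$.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer, and let $G$ be a non-bipartite 2-connected graph of girth
$g$ and average degree at least $136k$. Then $G$ has cycles of $k^{\flo{(g-1)/2}}$
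consecutive odd lengths.
\end{thm}

\noindent The argument also yields consecutive even lengths, so the answer to Thomassen's
question follows with no further input.

\begin{coro}\label{coro:mod}
A non-bipartite 2-connected graph of average degree at least $136k$ has a cycle length in
every residue class modulo $k$.
\end{coro}

\noindent Sharp minimum degree conditions for $k$ consecutive odd lengths, and for all
residues modulo $k$, were later found by Liu and Ma \cite{LM} and by Gao, Huo, Liu and Ma
\cite{GHLM}. These results do not give the dependence on the girth.

The proof in \cite{Ma} has three main ingredients. The first is a long cycle with a chord,
supplied by work of Sudakov and Verstra\"ete, whose argument in \cite{SV08} rests on
P\'osa's lemma. The second is the lemma of Bondy and Simonovits \cite{BS} and Verstra\"ete
\cite{V00} on paths between the two parts of a vertex partition of a chorded cycle.
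The third is an analysis, in four cases, of how an odd cycle is attached to the resulting
configuration. We replace the chorded cycle by a single path, found by depth-first search.
This path starts at a vertex with a neighbor in each part of the partition, which makes
the second ingredient unnecessary. The third disappears because we work inside a maximal
2-connected bipartite subgraph, every ear of which has the parity we need.

Several ideas are borrowed. We keep the breadth-first search framework of
\cite{V00,SV08}, and Ma's rerouting of two disjoint paths through the root of a subtree.
Deducing results on cycles from results on paths with prescribed ends is the approach of
Fan \cite{Fan} and of \cite{LM}. Changing parity along an ear is a standard device; compare
\cite[Lemma 2.6]{SV08}. Our Lemma \ref{lem:path} combines the edge count of
\cite[Lemma 2.1]{SV08} with the well-known depth-first search method for long paths;
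see \cite{BKS,Kri} and \cite[Lemma 2.5]{FK}. Jiang and Ma \cite{JM} introduced a different
substitute for the chorded cycle lemma, based on the Erd\H{o}s--Gallai theorem. The closest
precedent for our substitute is the proof of Lemma 3.2 of Gao, Huo and Ma \cite{GHM}. They use a choice
between two neighbors in different parts to handle an induced cycle, and apply the chorded
cycle lemma when the cycle has a chord. Our observation is that this choice alone
suffices if the vertex is selected first and the long path afterwards.

\medskip

Graphs are finite, simple and nonempty. We write $|G|$, $e(G)$ and $\delta(G)$ for the
number of vertices, the number of edges and the minimum degree of $G$. The length of a
path is its number of edges, and may be zero. In a rooted tree $T$, the path between $a$
and $b$ is denoted by $T_{ab}$, and each vertex counts as its own ancestor and descendant.
We use Menger's theorem in the following form: if $U$ and $W$ are sets of at least two
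vertices each in a 2-connected graph, then there are two vertex-disjoint paths from $U$
to $W$, each meeting $W$ only in its last vertex.

Section 2 contains the whole proof, and Section 3 records a more general statement given
by the same argument.

\section{The proof}
Throughout, $d$, $k$ and $r$ are positive integers. Call a graph $J$ {\it $d$-dense} if
$e(J)>d(|J|-1)$. The first lemma is folklore.

\begin{lem}\label{lem:dense}
Every $d$-dense graph has a 2-connected $d$-dense subgraph $H$ with $\delta(H)>d$.
\end{lem}

\begin{proof}
Let $H$ be a minimal $d$-dense subgraph; clearly $|H|\ge 3$. Deleting a vertex of degree at
most $d$ would leave a $d$-dense graph, so $\delta(H)>d$. If $H$ were the union of two
proper subgraphs $H_1,H_2$ with at most one common vertex, we would have
$e(H)\le d(|H_1|-1)+d(|H_2|-1)\le d(|H|-1)$. Hence $H$ is 2-connected.
\end{proof}

\begin{lem}\label{lem:path}
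If $H$ has girth greater than $2r$ and $\delta(H)\ge 16k$, then every vertex $v$ of $H$ is
the first vertex of a path with $2k^r$ vertices.
\end{lem}

\begin{proof}
Start with the path $P=v$ and the set $S=\emptyset$, and repeat the following step while
$|S|<|P|$. If the last vertex of $P$ has a neighbor outside $U:=S\cup V(P)$, append one
such neighbor to $P$; otherwise move the last vertex of $P$ to $S$. Each step enlarges $U$
or $S$ and shrinks neither, so the process stops. At that moment $|P|\le |S|\le |P|+1$.

All neighbors of vertices of $S$ lie in $U$, so $U$ spans at least $8k|S|\ge 4k|U|$ edges.
By Lemma \ref{lem:dense}, $H[U]$ has a subgraph of minimum degree greater than $4k$.
As the girth exceeds $2r$, any vertex of this subgraph starts more than $(4k)^r$ paths of
length $r$ in it, and these end at distinct vertices. Thus
$2|P|+1\ge |U|>(4k)^r\ge 4k^r$, and so $|P|\ge 2k^r$.
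\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:xy}
Let $G$ be a 2-connected bipartite graph of girth greater than $2r$ that has a
$34k$-dense subgraph $J$, and let $t=k^r$. Then any two distinct vertices $x,y$ of $G$ are
joined by paths of lengths $\ell,\ell+2,\ldots,\ell+2(t-1)$ for some $\ell\ge 2$.
\end{lem}

\begin{proof}
Take a breadth-first search tree $T$ of $G$ rooted at $x$, with levels
$L_0=\{x\},L_1,L_2,\ldots$. Since $G$ is bipartite, each edge runs between $L_i$ and
$L_{i+1}$ for some $i$. Split the edges of $J$ into two classes by the parity of $i$.
The larger class forms a $17k$-dense graph on $V(J)$, which by Lemma \ref{lem:dense} has a
connected subgraph $H$ with $\delta(H)\ge 17k+1\ge 16k+2$. The sets $L_i\cup L_{i+1}$ with
$i$ of a fixed parity are disjoint, so $H$ lies within one of them. For this $i$, let
$X=V(H)\cap L_i$ and $Y=V(H)\cap L_{i+1}$.

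Let $z$ be the deepest common ancestor in $T$ of the vertices of $X$. The paths $T_{zu}$
with $u\in X$ have a common length $h\ge 1$, and $T_{zu}$ meets $H$ only in $u$. Let $F$ be
the union of these paths and $H$. Note that $T_{zx}$ meets $F$ only in $z$.

By Menger's theorem there are disjoint paths $P,Q$ from $\{x,y\}$ to $V(F)$, each meeting
$F$ only in its last vertex. We may assume that $P$ ends at $z$. Indeed, follow $T_{zx}$
from $z$ to its first vertex $p$ in $P\cup Q$, which exists because $x$ lies in $P\cup Q$.
Name the paths so that $p$ is on $P$, and replace the part of $P$ after $p$ by $T_{pz}$.
Now $Q$ ends at some $w\ne z$, and it is enough to find paths in $F$ between $w$ and $z$
whose lengths are at least $2$ and form a $t$-term progression with difference $2$.
Below, $j$ ranges over $1,3,\ldots,2t-1$.

If $w\in Y$, Lemma \ref{lem:path} gives a path $wv_1\ldots v_{2t-1}$ in $H$. Each $v_j$
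lies in $X$, and the paths $wv_1\ldots v_j\cup T_{v_jz}$, of lengths $j+h$, are as required.

Otherwise $w$ lies on some $T_{zu}$ with $u\in X$. Let $A$ be the set of descendants of $w$
in $X$, and let $B=X\setminus A$. Then $u\in A$, and $B\neq\emptyset$ by the choice of $z$.
A shortest path from $A$ to $B$ in $H$ has no inner vertex in $X$, so it has the form $avb$
with $a\in A$, $v\in Y$ and $b\in B$. Lemma \ref{lem:path} gives a path
$vv_1\ldots v_{2t-1}$ in $H-\{a,b\}$. Each $v_j$ lies in $X=A\cup B$, and we set
$$
R_j=\begin{cases}
avv_1\ldots v_j & \text{if } v_j\in B,\\
bvv_1\ldots v_j & \text{if } v_j\in A.
\end{cases}
$$
This is a path of length $j+1$ in $H$ with one end $a_j\in A$ and the other end
$b_j\in B$. The paths $T_{wa_j}$ and $T_{b_jz}$ are disjoint, since a common vertex would
make $b_j$ a descendant of $w$. They meet $H$ only in $a_j$ and $b_j$, and their lengths do
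not depend on $j$, because $a_j,b_j\in L_i$. So the paths $T_{wa_j}\cup R_j\cup T_{b_jz}$
are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A largest cut of $G$ contains at least half of the edges, so $G$ has a bipartite
$34k$-dense subgraph $J$. By Lemma \ref{lem:dense} we may take $J$ to be 2-connected. Let
$G'$ be a maximal 2-connected bipartite subgraph of $G$ containing $J$.

Since $G$ is not bipartite, $G'\ne G$. Hence $G'$ has an {\it ear}, that is, a path $R$ in
$G$ with distinct ends $x,y\in V(G')$ and with no edge or inner vertex in $G'$. (If $G'$
is spanning, take any edge not in $G'$. Otherwise take an edge $xu$ with $x\in V(G')$ and
$u\notin V(G')$, followed by a shortest path in $G-x$ from $u$ to $V(G')\setminus\{x\}$.)

The graph $G'\cup R$ is 2-connected, so by maximality it has an odd cycle. This cycle
must consist of $R$ and a path from $x$ to $y$ in $G'$. As $G'$ is bipartite, all paths
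from $x$ to $y$ in $G'$ have the same parity, so every one of them forms an odd cycle with
$R$. Applying Lemma \ref{lem:xy} to $G'$, $x$ and $y$ with $r=\flo{(g-1)/2}$ finishes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:mod}]
Theorem \ref{thm:main} gives $k$ consecutive odd cycle lengths. Lemma \ref{lem:xy}, applied
to the two ends of an edge of the graph $G'$ above, gives $k$ consecutive even ones.
Together they cover all residues modulo $k$.
\end{proof}

\section{Concluding remarks}
The girth was used only at the end of Lemma \ref{lem:path}, to show that a dense subgraph
has many vertices. Replacing $4k$, $16k$, $17k$ and $34k$ by $d$, $4d$, $4d+1$ and $8d+2$,
the same proof gives the following statement. Let $G$ be a non-bipartite 2-connected graph
of average degree at least $32d+8$, and let $t$ be a positive integer such that every
$d$-dense subgraph of $G$ has more than $4t$ vertices. Then $G$ has cycles of $t$
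consecutive odd lengths.

For example, fix $s\ge 2$. An $n$-vertex graph with no cycle of length $2s$ has
$O(n^{1+1/s})$ edges \cite{BS}, so if it is $d$-dense then $n=\Omega(d^s)$. It follows that
a non-bipartite 2-connected graph of average degree $D$ with no cycle of length $2s$ has
cycles of $\Omega(D^s)$ consecutive odd lengths. The corresponding result for even lengths
is part of \cite[Theorem 1.2]{SV08}.

\end{document}
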